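\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb F}
\newcommand{\Aa}{\mathbb A}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\UU}{\mathbf U}
\newcommand{\HC}{\mathcal H}
\newcommand{\CC}{\mathcal C}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\cw}{\mathsf C}
\newcommand{\lb}{\mathfrak l}
\newcommand{\ShST}{\mathrm{ShST}}
\newcommand{\std}{\mathrm{std}}
\newcommand{\rect}{\mathrm{rect}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}

\title[Shifted tableau crystals are crystal bases]{Shifted tableau crystals are crystal bases\\ for the quantum queer superalgebra}
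\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05E10; Secondary 17B37, 20C08}
\keywords{Shifted tableaux, jeu de taquin, crystal bases, Hecke--Clifford algebra}

\begin{document}

\begin{abstract}
Gillespie, Levinson and Purbhoo defined coplactic operators $E_i,F_i,E_i',F_i'$ on shifted skew tableaux, and asked whether the resulting `doubled crystals' come from a quantized enveloping algebra. We show that they do. The four operators are the $q=0$ limits of renormalized even and odd Chevalley generators of $U_q(\mathfrak q_n)$. Every polynomial representation has an essentially unique crystal basis for these generators, and the components of its graph are the shifted tableau crystals. The crystal on words lifts to a bar-invariant canonical basis of tensor space; the corresponding statement for irreducible modules is false.
\end{abstract}

\maketitle

\section{Introduction}

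A \textbf{crystal basis} is what remains of a representation of a quantum group at $q=0$. It consists of a lattice $L$ in the representation and a basis of $L/qL$ that is permuted by renormalized Chevalley generators \cite{Kashiwara}. For $U_q(\mathfrak{gl}_n)$ one obtains the usual crystal on semistandard tableaux, and the decomposition of tensor space degenerates to the Robinson--Schensted correspondence \cite{DJM}. In this paper we find an origin of the same kind for the crystal-like structure on shifted tableaux.

\subsection{Shifted tableau crystals}

Let $\ShST(\lambda/\mu,n)$ be the set of shifted semistandard tableaux of shape $\lambda/\mu$, in canonical form, with entries in $\{1'<1<\cdots<n'<n\}$. The main theorem of Gillespie, Levinson and Purbhoo \cite{GLP} provides operators $E_i,F_i,E'_i,F'_i$ on this set that commute with shifted jeu de taquin. Each connected component of the resulting graph has a unique highest weight element, and these elements are the shifted Littlewood--Richardson tableaux. The graphs have since been characterized by local axioms \cite{GL} and shown to carry cactus group actions \cite{Rodrigues}.

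These results are combinatorial. The graphs are not seminormal, so they are not crystals of $U_q(\mathfrak{gl}_n)$-modules. In \cite[\S1.3]{GLP} it is asked whether they form canonical bases for some quantized enveloping algebra, and the quantum queer superalgebra $U_q(\mathfrak q_n)$ is suggested as a candidate. That algebra does have a crystal basis theory, due to Grantcharov, Jung, Kang, Kashiwara and Kim \cite{GJKKK}. Its crystals have been transported to shifted tableaux \cite{AO,Hiroshima} and extended to Schur $Q$-functions \cite{MT}. However, those graphs restrict to ordinary $\mathfrak{gl}_n$-crystals, and they are not the graphs of \cite{GLP}; see \cite[\S1]{GL}. To our knowledge the question has remained open.

\subsection{Results of this paper}

The algebra $U_q(\mathfrak q_n)$ has even generators $e_i,f_i$, odd generators $e_i',f_i'$, and a Cartan subalgebra that acts on each weight space through a Clifford algebra. In Section \ref{sec:ops} we define operators $\tilde e_i,\tilde f_i,\tilde e_i',\tilde f_i'$ on every polynomial module, using only the module structure. The primed operators are the odd generators divided by a quantum integer. The unprimed ones are essentially the polar parts of the even generators, after averaging over the Clifford group. A \textbf{doubled crystal basis} is a stable lattice $L$ together with a decomposition $L/qL=\bigoplus_b\lb_b$ into Clifford modules that these operators permute (Definition \ref{def:basis}).

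\begin{theorem}\label{thm:exist}
For each shifted skew shape $\lambda/\mu$ there is a polynomial $U_q(\mathfrak q_n)$-module $V(\lambda/\mu)$ with the following properties.
\begin{itemize}
\item[(i)] Its character is a power of $2$ times $Q_{\lambda/\mu}(x_1,\dots,x_n)$, and for $\mu=\varnothing$ it is the irreducible module $V(\lambda)$.
\item[(ii)] It has a doubled crystal basis indexed by $\ShST(\lambda/\mu,n)$, on which $\tilde e_i,\tilde f_i,\tilde e_i',\tilde f_i'$ induce exactly $E_i,F_i,E_i',F_i'$.
\end{itemize}
\end{theorem}

No other graphs arise, so the shifted tableau crystals are determined by the algebra.

\begin{theorem}\label{thm:unique}
Every polynomial module has a doubled crystal basis. In any doubled crystal basis, each connected component of the graph is isomorphic to some $\ShST(\lambda,n)$. The doubled crystal basis of $V(\lambda)$ is unique up to a scalar.
\end{theorem}

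The full classification is Theorem \ref{thm:class}. One would next like to lift these bases from $q=0$ to canonical bases. Call a Laurent polynomial \textbf{symmetric} if it is invariant under $q\mapsto q^{-1}$, and let $V$ be the vector representation.

\begin{theorem}\label{thm:canonical}\leavevmode
\begin{itemize}
\item[(i)] The module $V^{\otimes N}$ has a canonical basis $\{G(u)\}$, indexed by the strings of length $N$ in $\{1',1,\dots,n',n\}$. In this basis the divided powers of $e_i,f_i$ and the first odd Cartan generator act by matrices of symmetric Laurent polynomials with integer coefficients. At $q=0$ it gives a doubled crystal basis whose graph is the crystal of words of \cite{GLP}. The space attached to a word is spanned by the $G(u)$ for its representatives $u$.
\item[(ii)] Let $n\ge2$, and let $M\neq0$ be isotypic of highest weight $(2,1)$. No basis of weight vectors of $M$ both spans the lattice of a doubled crystal basis and makes the matrix of $f_1$ consist of symmetric Laurent polynomials.
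\end{itemize}
\end{theorem}

\subsubsection{Jeu de taquin at $q=0$}

The main tool is a description of the Hecke--Clifford algebra $\HC_N$ at $q=0$. For each interval $I\subseteq[1,N]$, the subalgebra $\HC_I$ has central idempotents indexed by strict partitions. Idempotents for overlapping intervals do not commute in general. We prove that they do commute at $q=0$, and that they then compute the shapes of shifted rectifications (Theorem \ref{thm:jdt}). This is how coplacticity enters the representation theory.

Several ideas are borrowed. Extracting a lattice from a positive form goes back to \cite{Kashiwara}, and using subspaces of $L/qL$ in place of basis vectors is taken from \cite{GJKKK}. The anti-involution of Section \ref{sec:zero} appears in \cite{BK}, and the modules $\cw_w$ of that section are the induced $0$-Hecke--Clifford modules of \cite{BHT}. Our canonical basis is built with Lusztig's lemma, in the spirit of the type B construction of \cite{BW}.

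\subsection{Applications and future work}

Theorems \ref{thm:exist} and \ref{thm:class} lift the decomposition $\ShST(\lambda/\mu,n)\cong\bigsqcup_\nu\ShST(\nu,n)^{f^\lambda_{\mu\nu}}$ of \cite{GLP} to a decomposition of the module $V(\lambda/\mu)$ and its lattice. They also show that the crystals of \cite{GLP} and of \cite{GJKKK} belong to the same modules.

We do not obtain a local tensor product rule, which is a second problem raised in \cite[\S1.3]{GLP}. Theorem \ref{thm:class} describes the doubled crystal bases of a tensor product only through its decomposition into irreducibles. Concatenating reading words cannot give such a rule: $F_1(1\,211)=1\,212$, and $211$ is the reading word of a tableau of shape $(2,1)$ while $212$ is not.

\subsection{Structure of the paper}

Section \ref{sec:back} fixes notation. In Section \ref{sec:zero} we study the Hecke--Clifford algebra at $q=0$. In Section \ref{sec:ops} we define the operators and compute them for $n=2$. Theorems \ref{thm:exist}, \ref{thm:unique} and \ref{thm:canonical} are proved in Sections \ref{sec:exist}, \ref{sec:unique} and \ref{sec:canon}.

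\section{Background and notation}\label{sec:back}

\subsection{Words and shifted tableaux}

We follow the conventions of \cite{GLP}. In particular, a \textbf{word} is a class of strings, its \textbf{representatives}, that differ only in whether the first occurrence of each letter is primed. Standardization breaks ties from left to right among unprimed letters and from right to left among primed ones. Let $g_\lambda$ be the number of standard shifted tableaux of shape $\lambda$. For a permutation or standard tableau $Y$, let $Y|_I$ be its restriction to the entries in an interval $I$, and let $\sh(Y)$ be the shape of its rectification $\rect(Y)$.

We use the following facts. The first two are in \cite{Sagan,Worley} and \cite[\S\S2--3]{GLP}, and the last two are in \cite[\S\S3, 5, 6]{GLP}.
\begin{itemize}
\item[(T1)] Standardization commutes with slides, and a word or tableau is determined by its weight and standardization. Also $\rect(\rect(w)|_I)=\rect(w|_I)$.
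\item[(T2)] Two permutations have the same rectification if and only if they are connected by Knuth moves and exchanges of the first two letters. A standard tableau of shape $\lambda\vdash N$ is the rectification of exactly $2^{N-\ell(\lambda)}g_\lambda$ permutations.
\item[(T3)] The operators $E_i,F_i,E_i',F_i'$ depend only on, and change only, the subword of letters $i',i,i+1',i+1$ of the reading word. They commute with slides. $E_i$ and $F_i$ are partial inverses, as are $E'_i$ and $F'_i$. The tableau $F_i'T$ is the one with the same standardization as $T$ and weight $\wt(T)-\alpha_i$, if it exists. The only element of $\ShST(\lambda,n)$ killed by all $E_i,E_i'$ is the one of weight $\lambda$.
\item[(T4)] Let $\nu=(\nu_1,\nu_2)$ and $d=\nu_1-\nu_2$. If $\nu_2=0$, then $\ShST(\nu,2)$ has one element of each weight $\nu-j\alpha_1$, $0\le j\le d$, and $F_1=F_1'$ sends each to the next. If $\nu_2>0$, it consists of the tableaux $t_j^+$ ($0\le j<d$) and $t_j^-$ ($0<j\le d$) with reading words $2^{\nu_2}1^{\nu_1-j}2^j$ and $2^{\nu_2}1^{\nu_1-j}2'2^{j-1}$. With out-of-range symbols read as $\varnothing$,
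\[F_1t_j^\pm=t_{j+1}^\pm,\qquad F_1't_j^+=t_{j+1}^-,\qquad F_1't_j^-=\varnothing.\]
\end{itemize}
As in \cite{GL}, we call the two cases of (T4) \textbf{collapsed} and \textbf{separated}.

\subsection{The quantum queer superalgebra}

Let $\FF=\mathbb C((q))$, $\Aa=\mathbb C[[q]]$, $\xi=q-q^{-1}$ and $[m]_q=(q^m-q^{-m})/\xi$. All modules are finite dimensional and $\ZZ/2$-graded, and $\Pi$ denotes parity shift.

Let $\UU=U_q(\mathfrak q_n)$ be Olshanski's algebra \cite{Ol} over $\FF$, with the generators of \cite[\S1]{GJKKK}. We write $K_j,k_j,e_i',f_i'$ for the elements called $q^{k_j},k_{\bar j},e_{\bar i},f_{\bar i}$ there. The elements $e_i,f_i,K_j^{\pm1}$ satisfy the relations of $U_q(\mathfrak{gl}_n)$, and together with $k_1$ they generate $\UU$. The $k_j$ anticommute, and $k_j^2=[\gamma_j]_{q^2}$ in weight $\gamma$. We also need the following relations \cite[Theorem 2.1]{GJKK}:
\begin{equation}\label{eq:rel}
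\begin{aligned}
k_if_i&=qf_ik_i-f_i'K_i, & k_if_i'&=-qf_i'k_i+f_iK_i,\\
qk_{i+1}f_i&=f_ik_{i+1}+K_{i+1}f_i', & qk_{i+1}f_i'&=-f_i'k_{i+1}+K_{i+1}f_i,\\
qk_{i+1}e_i&=e_ik_{i+1}-K_{i+1}^{-1}e_i', & f_if_i'&=f_i'f_i,\qquad (f_i')^2=\tfrac{q-q^{-1}}{q+q^{-1}}f_i^2.
\end{aligned}
\end{equation}
The coproduct satisfies $\Delta e_i=e_i\otimes K_i^{-1}K_{i+1}+1\otimes e_i$ and $\Delta f_i=f_i\otimes1+K_iK_{i+1}^{-1}\otimes f_i$. In Olshanski's generators $L_{ab}$ ($a\le b$ in $\{\pm1,\dots,\pm n\}$), we have $K_j^{\pm1}=L_{\pm j,\pm j}$, $k_j=-\xi^{-1}L_{-j,j}$ and $\Delta L_{ab}=\sum_{a\le c\le b}L_{ac}\otimes L_{cb}$.

The vector representation $V$ has basis $v_j,v_{\bar j}$ ($1\le j\le n$). The element $k_j$ exchanges $v_j$ and $v_{\bar j}$. For $a<b$, the element $L_{ab}$ maps the span of $v_{|a|},v_{\ol{|a|}}$ to the span of $v_{|b|},v_{\ol{|b|}}$ and kills the other basis vectors.

A \textbf{polynomial} module is a direct sum of summands of tensor powers of $V$ and their parity shifts. Such modules are semisimple. Up to parity, the simple ones are the highest weight modules $V(\lambda)$, for $\lambda$ strict with $\ell(\lambda)\le n$. The top weight space of $V(\lambda)$ is a simple graded module for the $k_j$, and it generates $V(\lambda)$ under the $f_i,f_i'$ \cite{GJKK,GJKKK}.

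\subsection{The Hecke--Clifford algebra}

The superalgebra $\HC=\HC_N$ has even generators $H_1,\dots,H_{N-1}$, satisfying the braid relations and $H_i^2=1+\xi H_i$, and odd anticommuting generators $c_1,\dots,c_N$, with
\[c_j^2=1,\qquad H_ic_i=c_{i+1}H_i,\qquad H_ic_j=c_jH_i\quad(j\ne i,i+1).\]
The $c_j$ generate a Clifford algebra $\CC$, with basis the increasing monomials $c^\alpha$, $\alpha\subseteq[1,N]$. The elements $c^\alpha H_w$, $w\in\mathfrak S_N$, form a basis of $\HC$. An interval $I$ gives subalgebras $\CC_I\subseteq\HC_I\cong\HC_{|I|}$ and an idempotent
\[x_I=\Big(\sum_{w\in\mathfrak S_I}q^{2\ell(w)}\Big)^{-1}\sum_{w\in\mathfrak S_I}q^{\ell(w)}H_w,\]
on which the generators $H_i$ of $\HC_I$ act by $q$ from either side. A composition $\gamma$ of $N$ cuts $[1,N]$ into consecutive intervals $I_1,I_2,\dots$, possibly empty. We put $x_\gamma=\prod_jx_{I_j}$ and $\mathfrak S_\gamma=\prod_j\mathfrak S_{I_j}$.

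The algebra $\HC$ acts on $V^{\otimes N}$ from the right. On unbarred tensors, $H_i$ acts in positions $i,i+1$ by
\[(v_a\otimes v_a)H=q\,v_a\otimes v_a,\qquad (v_b\otimes v_a)H=v_a\otimes v_b\quad(a<b).\]
We then induce to $\HC$, identifying $(v_{a_1}\otimes\cdots\otimes v_{a_N})c^\alpha$ with the tensor barred in the positions $\alpha$. This is Olshanski's action, written on the right, and it commutes with $\UU$. The weight space of weight $\gamma$ is $v_\gamma\HC\cong x_\gamma\HC$, where $v_\gamma=v_1^{\otimes\gamma_1}\otimes\cdots\otimes v_n^{\otimes\gamma_n}$. So a left $\HC$-module $S$ gives a polynomial module
\[M(S)=V^{\otimes N}\otimes_{\HC}S=\bigoplus_\gamma x_\gamma S,\]
where $s\in x_\gamma S$ stands for $v_\gamma\otimes s$.

\begin{theorem}[\cite{Ol,JN}; see {\cite[\S2]{WW}} and \cite{DW}]\label{thm:duality}
The superalgebra $\HC_N$ is split semisimple. Up to parity, its simple modules $S^\lambda$ are indexed by strict partitions of $N$, and $S^\lambda$ has an odd automorphism if and only if $\ell(\lambda)$ is odd. We have $M(S^\lambda)=V(\lambda)$, read as $0$ if $\ell(\lambda)>n$, and its character is $2^{-\lfloor\ell(\lambda)/2\rfloor}Q_\lambda$.
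\end{theorem}

Let $z_\lambda$ be the central idempotent of $S^\lambda$, and let $z^I_\nu$ be the corresponding idempotents of $\HC_I$. The character formula shows that $z_\lambda x_\gamma=0$ unless $\lambda$ dominates the decreasing rearrangement of $\gamma$. It also gives, for any rearrangement $\gamma$ of $\lambda$,
\begin{equation}\label{eq:dims}
\dim S^\lambda=2^{N-\lfloor\ell(\lambda)/2\rfloor}g_\lambda,\qquad \dim z_\lambda\HC=2^{2N-\ell(\lambda)}g_\lambda^2,\qquad \dim z_\lambda\HC x_\gamma=2^Ng_\lambda.
\end{equation}

For $I=[r+1,r+m]$ put $d_I=q^{1-m}\sum_{j=1}^mq^{2(j-1)}c_{r+j}$.

\begin{proposition}\label{prop:formulas}
On $x_\gamma S$ we have $k_j=d_{I_j}=[\gamma_j]_q\,x_\gamma c_{\min I_j}$. Suppose $\gamma_i>0$, and put $\gamma'=\gamma-\alpha_i$ and $c=c_p$, where $p=\max I_i$. Then
\begin{align*}
f_i&=[\gamma_i]_q\,x_{\gamma'}, & f_i'&=[\gamma_i]_q\,x_{\gamma'}c &&\text{on }x_\gamma S,\\
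e_i&=[\gamma'_{i+1}]_q\,x_\gamma, & e_i'&=[\gamma'_{i+1}]_q\,x_\gamma c &&\text{on }x_{\gamma'}S.
\end{align*}
\end{proposition}

\begin{proof}
The iterated coproduct of $L_{-j,j}$ is a sum over chains $-j=a_0\le\dots\le a_N=j$. A chain with some $|a_t|<j$ acts nontrivially only on tensors in which a letter $j$ precedes a smaller letter, so it kills $v_\gamma$. The other chains give $k_jv_\gamma=v_\gamma\sum_{t=1}^mq^{m+1-2t}c_{r+t}$, where $I_j=[r+1,r+m]$.

Let $s\in x_\gamma S$. Since $c_{t+1}=H_tc_tH_t^{-1}$, the vector $x_\gamma c_ts$ is the same for all $t\in I_j$. Hence $k_js=[m]_q\,x_\gamma c_{r+1}s$. Now
\[x_{I_j}=\frac{q^{1-m}}{[m]_q}\sum_{t=1}^mq^{t-1}H_{r+t-1}\cdots H_{r+1}\,x_{[r+2,r+m]},\]
and moving $c_{r+1}$ to the left gives $k_js=d_{I_j}s$.

Write $\gamma_i=a+1$ and $\gamma_{i+1}=b$. The coproduct gives
\[f_iv_\gamma=\sum_{t=0}^aq^{a-t}v_{\gamma'}H_{p-1}^{-1}\cdots H_{p-t}^{-1},\qquad e_iv_{\gamma'}=\sum_{t=0}^bq^{b-t}v_\gamma H_p^{-1}\cdots H_{p+t-1}^{-1}.\]
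Each $H^{-1}$ here acts by $q^{-1}$ on $x_\gamma S$, respectively on $x_{\gamma'}S$. This proves the formulas for $f_i$ and $e_i$. Those for $f_i'$ and $e_i'$ follow from the first and fifth relations of \eqref{eq:rel}, using
\[d_{[p-a,p]}=q^{-1}d_{[p-a,p-1]}+q^ac,\qquad d_{[p,p+b]}=q^{-b}c+q\,d_{[p+1,p+b]}.\qedhere\]
\end{proof}

\subsection{Hermitian spaces}

Let complex conjugation act on $\FF$ by fixing $q$. A \textbf{Hermitian space} is a graded $\FF$-space with a Hermitian form that has a homogeneous orthonormal basis. For $v\neq0$, the series $\langle v,v\rangle$ has even valuation and positive leading coefficient, so it is a square in $\mathbb R((q))$. By Gram--Schmidt, every graded subspace is Hermitian and has an orthogonal complement.

The \textbf{lattice} of $W$ is $L(W)=\{v:\langle v,v\rangle\in\Aa\}$, which is the $\Aa$-span of any orthonormal basis. Put $\ol W=L(W)/qL(W)$. Orthogonal direct sums reduce to orthogonal direct sums. An operator $X$ is \textbf{bounded} if it preserves lattices, and we then write $\ol X$ for its reduction. Orthogonal projections are bounded, and $\ol{xW}=\ol x\,\ol W$ for any bounded idempotent $x$. The symbol $\equiv$ means congruence modulo $q$.

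\section{The Hecke--Clifford algebra at $q=0$}\label{sec:zero}

\subsection{Unitary modules}

Let $R$ be the left regular $\HC$-module, with the $c^\alpha H_w$ as orthonormal basis. Then $\ol R=\bigoplus_w\cw_w$, where $\cw_w=\ol{\CC H_w}$. Let $\eps_w\in\cw_w$ be the class of $H_w$. Let $D(w)$ be the set of $i$ such that $i+1$ is to the left of $i$ in $w$.

\begin{lemma}\label{lem:table}
On $R$ we have $c_j^*=c_j$ and $H_i^*=H_i+\xi c_ic_{i+1}$. The operators $c_j$ and $qH_i$ are bounded, and their reductions preserve each $\cw_w$. The operator $p_i=1+\ol{qH_i}$ commutes with $c_j$ for $j\ne i,i+1$, and acts as follows, where $\eps=\eps_w$:
\[
\begin{array}{c|cccc}
 & \eps & c_i\eps & c_{i+1}\eps & c_ic_{i+1}\eps\\\hline
i\notin D(w) & \eps & c_i\eps & c_i\eps & -\eps\\
i\in D(w) & 0 & (c_i-c_{i+1})\eps & 0 & (c_ic_{i+1}-1)\eps
\end{array}
\]
\end{lemma}

\begin{proof}
For $y\in\CC$ we have $H_iy=s(y)H_i+\xi\partial(y)$. Here $s$ is the automorphism exchanging $c_i$ and $c_{i+1}$. The map $\partial$ is right linear over the other generators, and sends $1,c_i,c_{i+1},c_ic_{i+1}$ to $0,\,0,\,c_{i+1}-c_i,\,1+c_ic_{i+1}$. So for $i\notin D(w)$, the matrix of $H_i$ on $\CC H_w\oplus\CC H_{s_iw}$ is
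\[\begin{pmatrix}\xi\partial&s\\ s&\xi(s+\partial)\end{pmatrix}.\]
The map $s$ is self-adjoint, and $\partial^*-\partial$ is left multiplication by $c_ic_{i+1}$. This gives $H_i^*$. The table follows from $q\xi\equiv-1$.
\end{proof}

Thus $*$ is a conjugate-linear anti-involution of $\HC$ that preserves every $\HC_I$. A module is \textbf{unitary} if it is a Hermitian space on which $h^*$ is adjoint to $h$ for all $h\in\HC$. Every module admits a unitary structure, since every simple module embeds in $R$ or $\Pi R$. A unitary module is an orthogonal sum of simple ones. By Schur's lemma, each of these is isometric to a submodule of $R$ or $\Pi R$. The idempotents $z^I_\nu$ are self-adjoint, since $z^*z\ne0$ for $z\ne0$.

Lemma \ref{lem:table} shows that $x_\gamma$ is bounded and that $\ol{x_\gamma}$ preserves each $\cw_w$. For $s_i\in\mathfrak S_\gamma$ we have $\ol{x_\gamma}p_i=\ol{x_\gamma}$, and $\ol{x_\gamma}$ fixes any vector fixed by all these $p_i$. So we may compute $\ol{x_\gamma}v$ by applying such $p_i$ to $v$ until we reach a common fixed vector.

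\subsection{Central idempotents and rectification}

\begin{theorem}\label{thm:jdt}
For every interval $I$ and strict partition $\nu$ of $|I|$, the operator $\ol{z^I_\nu}$ is the orthogonal projection of $\ol R$ onto the sum of the $\cw_w$ with $\sh(w|_I)=\nu$.
\end{theorem}

\begin{proof}
As an $\HC_I$-module, $R$ is the orthogonal sum of the subspaces $\HC_Ic^\beta H_u$, where $\beta\cap I=\varnothing$ and $u$ is minimal in $\mathfrak S_Iu$. Each is isometric to the regular $\HC_I$-module, up to parity. So we may assume $I=[1,N]$. Let $R_{\unrhd\lambda}=\sum_{\nu\unrhd\lambda}z_\nu R$, a two-sided ideal. We claim that
\begin{equation}\label{eq:claim}
\sh(w)=\lambda\quad\Longrightarrow\quad\eps_w\in\ol{R_{\unrhd\lambda}}.
\end{equation}

First let $w$ be the reading word of a standard tableau of shape $\lambda$, and let $\gamma$ be the reverse of $\lambda$. Then $w$ is minimal in $w\mathfrak S_\gamma$, so $H_w\equiv H_wx_\gamma\in R_{\unrhd\lambda}$.

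By (T2), it remains to show that the conclusion of \eqref{eq:claim} is preserved by the two kinds of move. The space $\ol{R_{\unrhd\lambda}}$ is stable under the $c_j$ and under every bounded right multiplication. So for each move $w\to w'$ it suffices to find a bounded right multiplication taking $\eps_w$ to a generator of $\cw_{w'}$.

\textbf{Knuth moves.} Put $s=s_i$ and $t=s_{i+1}$. Right multiplication by $qH_s$ is bounded. Its reduction is diagonal, being $0$ on $\cw_w$ if $ws>w$ and $-1$ otherwise. So the reductions of $qH_s$ and $qH_t$ commute, and right multiplication by $y=q(H_sH_t-H_tH_s)$ is bounded. Direct computation gives
\[H_sy\equiv-H_{st},\qquad H_{st}y\equiv H_s,\qquad H_ty\equiv H_{ts},\qquad H_{ts}y\equiv-H_t.\]
The Knuth moves in positions $i,i+1,i+2$ are $us\leftrightarrow ust$ and $ut\leftrightarrow uts$, for $u$ minimal in $u\langle s,t\rangle$. So $y$ realizes all of them.

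\textbf{Exchanging the first two letters.} Write $H_w=H_{w(1)-1}\cdots H_1H_u$, where $u$ fixes $1$. This shows that
\begin{equation}\label{eq:c1}
H_wc_1=c_{w(1)}H_w.
\end{equation}
Suppose $a=w(1)<b=w(2)$. Since $c_2=H_1c_1H_1^{-1}$, we get $H_wc_2=c_bH_w$. Since $H_1c_2=c_1H_1+\xi(c_2-c_1)$, we get $H_{ws_1}c_2=c_aH_{ws_1}+\xi(c_b-c_a)H_w$. It follows that, for every $w$,
\[H_w\,(c_1-c_2)H_1=(c_{w(1)}-c_{w(2)})H_{ws_1}.\]
The factor $c_{w(1)}-c_{w(2)}$ has square $2$. This proves \eqref{eq:claim}.

We conclude that $\bigoplus_{\sh(w)\unrhd\lambda}\cw_w\subseteq\ol{R_{\unrhd\lambda}}$. By (T2) and \eqref{eq:dims} the two sides have the same dimension, so they are equal for every $\lambda$. Finally, $\ol{z_\lambda R}$ is the orthogonal complement of $\sum_{\nu\rhd\lambda}\ol{R_{\unrhd\nu}}$ in $\ol{R_{\unrhd\lambda}}$.
\end{proof}

For a standard tableau $Y$ of straight shape and size $N$, put $z_Y=\prod_{j=1}^N z^{[1,j]}_{\sh(Y|_{[1,j]})}$ and $S_Y=z_YS$. A unitary module $S$ is the orthogonal sum of the $S_Y$.

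\begin{corollary}\label{cor:jdt}
Let $S$ be unitary. Then $\ol{z^I_\nu}$ acts on $\ol{S_Y}$ as $1$ if $\sh(Y|_I)=\nu$, and as $0$ otherwise. Each $\ol{S_Y}$ is preserved by the reductions of $c_j$, $qH_i$ and $x_\gamma$.
\end{corollary}

\begin{proof}
It suffices to treat $S=R$. By Theorem \ref{thm:jdt} and (T1), we have $\ol{R_Y}=\bigoplus_{\rect(w)=Y}\cw_w$. Now apply Theorem \ref{thm:jdt}, (T1) and Lemma \ref{lem:table}.
\end{proof}

\subsection{Weight spaces}

Let $u$ be a string of weight $\gamma$, and let $w=\std(u)$. Let $\alpha$ be the set of entries of $w$ in the positions where $u$ is primed. Define $b_u=x_\gamma c^\alpha H_w$. The pairs $(\alpha,w)$ that arise in this way are exactly those for which
\begin{equation}\label{eq:adm}
\text{for each }s_i\in\mathfrak S_\gamma,\quad\text{either }\ i\notin D(w),\ i+1\notin\alpha,\quad\text{or }\ i\in D(w),\ i\in\alpha.
\end{equation}

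\begin{lemma}\label{lem:basis}
The $b_u$, for strings $u$ of weight $\gamma$, form an $\Aa$-basis of $L(x_\gamma R)$. Those with $\std(u)=w$ reduce to a basis of $\ol{x_\gamma}\cw_w$.
\end{lemma}

\begin{proof}
Order the basis $c^\alpha\eps_w$ of $\cw_w$ first by $|\alpha|$ and then by $\sum_{j\in\alpha}w^{-1}(j)$. By the table in Lemma \ref{lem:table}, each $\ol{qH_i}$ is triangular. Its diagonal entry at $\alpha$ vanishes exactly when the alternative in \eqref{eq:adm} holds for $i$. Hence $\ol{b_u}=c^\alpha\eps_w+(\text{lower terms})$, and the $\ol{b_u}$ are independent. Their number is $2^NN!/\prod_j\gamma_j!=\dim x_\gamma R$.
\end{proof}

For unitary $S$, we give $M(S)=\bigoplus_\gamma x_\gamma S$ the lattice $\bigoplus_\gamma L(x_\gamma S)$. For a semistandard tableau $T$ of straight shape and weight $\gamma$, define
\[\lb_T=\ol{x_\gamma}\;\ol{S_{\std(T)}}=\ol{x_\gamma S}\cap\ol{S_{\std(T)}}.\]

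\begin{corollary}\label{cor:lines}
We have $\ol{x_\gamma S}=\bigoplus_{\wt(T)=\gamma}\lb_T$. If $S=S^\lambda$ and $T$ has shape $\lambda$, then $\dim\lb_T=2^{r-\lfloor\ell(\lambda)/2\rfloor}$, where $r$ is the number of nonzero parts of $\gamma$.
\end{corollary}

\begin{proof}
By (T1), $w$ is the standardization of a word of weight $\gamma$ if and only if $\rect(w)$ is the standardization of a tableau of weight $\gamma$. That word is then unique, and it has $2^r$ representatives. By Lemma \ref{lem:basis}, $\dim\ol{x_\gamma}\,\ol{R_Y}$ is $2^{r-N}\dim R_Y$ if $Y$ is such a standardization, and is $0$ otherwise. The same then holds with $S^\lambda$ in place of $R$. By (T2), $\dim R_Y$ depends only on the shape of $Y$, so $\dim S^\lambda_Y=\dim S^\lambda/g_\lambda$. Now use \eqref{eq:dims}.
\end{proof}

\section{The operators $\tilde e_i$, $\tilde f_i$, $\tilde e_i'$ and $\tilde f_i'$}\label{sec:ops}

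\subsection{Definitions}

Let $M$ be a polynomial module. On the weight space $M_\gamma$ put
\[\kappa_j=\frac{k_j}{\sqrt{[\gamma_j]_{q^2}}},\quad \hat f_i=\frac{f_i}{[\gamma_i]_q},\quad \hat e_i=\frac{e_i}{[\gamma_{i+1}]_q},\quad \tilde f_i'=\frac{f_i'}{[\gamma_i]_q},\quad \tilde e_i'=\frac{e_i'}{[\gamma_{i+1}]_q}.\]
The square root is taken with leading coefficient $1$, and an operator is $0$ when its denominator vanishes. Let $\Cl$ be the algebra generated by all the $\kappa_j$, and $\Cl_i$ the one generated by $\kappa_i,\kappa_{i+1}$.

In the notation of Proposition \ref{prop:formulas}, on $M(S)$ we have
\begin{equation}\label{eq:norm}
\hat f_i=x_{\gamma'},\qquad\tilde f_i'=x_{\gamma'}c,\qquad\hat e_i=x_\gamma,\qquad\tilde e_i'=x_\gamma c.
\end{equation}
When $\gamma_j>0$, the operator $\kappa_j$ is a self-adjoint involution congruent to $c_{\min I_j}$. So if $S$ is unitary, all these operators are bounded, and each $\lb_T$ is a graded $\Cl$-module.

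The generators $e_i,f_i,e_i',f_i',k_i,k_{i+1},K_i^{\pm1},K_{i+1}^{\pm1}$ make $M$ a polynomial $U_q(\mathfrak q_2)$-module. Its \textbf{collapsed part} is the sum of the simple submodules of highest weight $\nu$ with $\nu_2=0$. Its \textbf{separated part} is the sum of the others. Where $\kappa_i$ and $\kappa_{i+1}$ are invertible on both the source and the target, in particular on the separated part, we put
\[f_i^\circ=\frac14\sum_\kappa\kappa\hat f_i\kappa^{-1},\qquad e_i^\circ=\frac14\sum_\kappa\kappa\hat e_i\kappa^{-1},\qquad\kappa\in\{1,\kappa_i,\kappa_{i+1},\kappa_i\kappa_{i+1}\}.\]
These commute with $\Cl_i$. We will see that on the separated part $e_i^\circ f_i^\circ$ is diagonalizable, and that its nonzero eigenvalues have even valuation.

\begin{definition}
On the collapsed part, put $\tilde f_i=\hat f_i$ and $\tilde e_i=\hat e_i$. On the separated part, put $\tilde f_i=f_i^\circ D_i$ and $\tilde e_i=D_ie_i^\circ$. Here $D_i$ acts by $q^{-r}$ on each eigenspace of $e_i^\circ f_i^\circ$ whose eigenvalue has valuation $2r$, and by $0$ on the kernel.
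\end{definition}

All these operators commute with module homomorphisms.

\begin{definition}\label{def:basis}
A \textbf{doubled crystal basis} of $M$ is a pair $(L,\{\lb_b\}_{b\in B})$ satisfying the following.
\begin{itemize}
\item[(B1)] $L$ is an $\Aa$-lattice in $M$, graded by weight and parity, and stable under all $\kappa_j,\tilde e_i,\tilde f_i,\tilde e_i',\tilde f_i'$.
\item[(B2)] $L/qL=\bigoplus_b\lb_b$, and each $\lb_b$ is a nonzero graded $\Cl$-submodule of a weight space.
\item[(B3)] For $X\in\{\tilde e_i,\tilde f_i,\tilde e_i',\tilde f_i'\}$, the space $\Cl\cdot X\lb_b$ is either $0$ or some $\lb_{b'}$. We write $Xb=\varnothing$ or $Xb=b'$ accordingly.
\item[(B4)] On $B$, the maps $\tilde e_i,\tilde f_i$ are partial inverses, as are $\tilde e_i',\tilde f_i'$.
\end{itemize}
\end{definition}

The Clifford span in (B3) is needed because $\dim\lb_T$ doubles when a new letter appears in $T$. From now on, $X$ denotes both one of the four linear operators and the corresponding operator of \cite{GLP}, and $\lb_\varnothing=0$.

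\subsection{Adjoints}

For the rest of this section $n=2$, and we drop the index $i=1$. We put $\gamma=(a+1,b)$, $\gamma'=(a,b+1)$ and $c=c_{a+1}$.

The module $\HC x_{(N)}=\CC x_{(N)}\subseteq R$ is $S^{(N)}$, and its reduction is $\cw_{\mathrm{id}}$. Write $\eps=\eps_{\mathrm{id}}$. For $j<j'$ in an interval $I$, the first row of the table gives
\begin{equation}\label{eq:row}
\ol{x_I}\eps=\eps,\qquad\ol{x_I}c_j\eps=c_{\min I}\eps,\qquad\ol{x_I}c_jc_{j'}\eps=-\eps.
\end{equation}

\begin{lemma}\label{lem:adjoint}
Let $a,b\ge1$. There is a unit $\sigma\in\Aa$ such that, for every unitary $S$, the map $e^\circ\colon x_{\gamma'}S\to x_\gamma S$ is $\sigma$ times the adjoint of $f^\circ$.
\end{lemma}

\begin{proof}
Put $J=[a+1,N]$ and $J_0=[a+2,N]$. Let $\mathcal D$ be the rank three Clifford algebra generated by $d_{[1,a]}$, $c$ and $d_{J_0}$. The operators $\kappa_j$ on $x_\gamma S$ and on $x_{\gamma'}S$ are given by elements of $\mathcal D$, which we call $\kappa_j$ and $\kappa_j'$.

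The element $\pi=x_{J_0}(x_{J_0}+x_{J_0}^*-1)^{-1}$ of $\HC_{J_0}$ acts on every unitary module $S$ as the orthogonal projection onto $x_{J_0}S$. (This is the usual formula for the range projection of an idempotent.) So $\pi x_J^*x_J$ is an even element of $x_{J_0}\HC_Jx_J=x_{J_0}\CC_Jx_J$. By Lemma \ref{lem:basis}, the space $x_{J_0}\CC_{J_0}x_{J_0}$ has dimension $2$, so it is spanned by $x_{J_0}$ and $d_{J_0}x_{J_0}$. As $c$ commutes with $x_{J_0}$, we get $\pi x_J^*x_J=y^*x_J$ for some even $y\in\mathcal D$. For $v\in x_\gamma S$ and $v'\in x_{\gamma'}S$ it follows that
\[\langle\hat fv,v'\rangle=\langle x_Jv,v'\rangle=\langle v,\pi x_J^*x_Jv'\rangle=\langle yv,v'\rangle.\]
Averaging gives $\langle f^\circ v,v'\rangle=\langle y_1v,v'\rangle$, where $y_1\in\mathcal D$ is even and $\kappa_j'y_1=y_1\kappa_j$ for $j=1,2$. The same argument with $J=[1,a+1]$ and $J_0=[1,a]$ gives $\langle v,e^\circ v'\rangle=\langle y_2v,v'\rangle$, where $y_2$ has the same properties. Neither element depends on $S$.

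The elements $y_1^*y_1$ and $y_1^*y_2$ are even and commute with $\kappa_1,\kappa_2$, so they are scalars. If $y_1\ne0$, then $y_1^*y_1\neq0$ by positivity. In that case $y_2$ is a multiple of $y_1$, and $e^\circ=\sigma(f^\circ)^*$ for some $\sigma\in\FF$ independent of $S$.

Now take $S=S^{(N)}$. We have $\kappa_1\equiv\kappa_1'\equiv c_1$, $\kappa_2\equiv c_{a+2}$ and $\kappa_2'\equiv c_{a+1}$. By \eqref{eq:row},
\[\ol{f^\circ}\eps=\eps,\qquad\ol{e^\circ}\eps=\tfrac14(2+c_{a+2}c_1+c_1c_{a+2})\eps=\tfrac12\eps.\]
Hence $y_1\ne0$ and $\sigma\equiv\frac12$.
\end{proof}

\subsection{The action in rank two}

\begin{proposition}\label{prop:rank2}
Let $S=S^\nu$ be unitary, with $\ell(\nu)\le2$.
\begin{itemize}
\item[(i)] The four operators $X$ are well defined and bounded on $M(S)$, and $\Cl\cdot X\lb_t=\lb_{Xt}$ for all $t\in\ShST(\nu,2)$.
\item[(ii)] If $\wt(t)\ne\nu$, there is $X\in\{\tilde e,\tilde e'\}$ such that $X\,\Cl\,v\ne0$ for all nonzero $v\in\lb_t$.
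\end{itemize}
\end{proposition}

\begin{proof}
\textbf{Collapsed case.} Here $\lb_t=\Cl\cdot\eps$ for every $t$. By \eqref{eq:norm} and \eqref{eq:row}, the operators $\tilde e,\tilde f,\tilde e',\tilde f'$ send $\eps$ to $\eps,\eps,\kappa_1\eps,\kappa_2\eps$ whenever the target weight exists. This proves (i).

For (ii) take $X=\tilde e$. The vectors $v$ with $X\,\Cl\,v=0$ form a graded $\Cl$-submodule, so it suffices to consider even $v$. If $t$ has weight $(0,N)$, then $v$ is a multiple of $\eps$. Otherwise $v=(r+r'\kappa_1\kappa_2)\eps$. Then $\tilde e$ sends $v$ and $\kappa_1\kappa_2v$ to $(r-r')\eps$ and $-(r+r')\eps$, which both vanish only if $v=0$.

\textbf{Separated case.} Let $W_j$ be the weight space of weight $\nu-j\alpha_1$, for $0\le j\le d$. By Corollary \ref{cor:lines}, each $\lb_t$ has dimension $2$, so it is a simple graded $\Cl$-module. In particular (ii) follows from (i). Also $\dim W_0=\dim W_d=2$, and $\dim W_j=4$ for $0<j<d$.

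Let $\zeta=\pm\sqrt{-1}\,\kappa_1\kappa_2P$, where $P$ is the parity operator. This is a self-adjoint involution commuting with $\Cl$. Choose the sign so that $\zeta=1$ on $W_0$, and let $W_j^\pm$ be the eigenspaces of $\zeta$. An even map commuting with $\kappa_1,\kappa_2$ commutes with $\zeta$. An odd map anticommuting with $\kappa_1,\kappa_2$ anticommutes with $\zeta$.

If $j<d$, the weight $(m_1,m_2)$ of $W_j$ has $m_1\ge2$ and $m_2\ge1$. So \eqref{eq:rel} gives, as maps $W_j\to W_{j+1}$ and for $l=1,2$,
\begin{equation}\label{eq:comm}
\kappa_lf\in(1+q\Aa)f\kappa_l+q\Aa f',\qquad\kappa_lf'\in-(1+q\Aa)f'\kappa_l+q\Aa f.
\end{equation}

\emph{Step 1: the map $f^\circ$.} Define auxiliary lattices $\Lambda_j$ in $W_j$ by $\Lambda_0=L(W_0)$ and $\Lambda_{j+1}=f\Lambda_j+f'\Lambda_j$. They span the $W_j$, since $W_0$ generates $M(S)$ under $f,f'$. By \eqref{eq:comm} and induction they are stable under $\kappa_1,\kappa_2$. Moreover $[m_1]_qf^\circ$ and $f$ induce the same map $\Lambda_j/q\Lambda_j\to\Lambda_{j+1}/q\Lambda_{j+1}$.

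For $j\ge1$, the last two relations of \eqref{eq:rel} give $\Lambda_{j+1}=f\Lambda_j$. So $f^\circ\colon W_j\to W_{j+1}$ is onto, by Nakayama's lemma. If $d\ge2$, then $\Lambda_1=f\Lambda_0\oplus f'\Lambda_0$ by rank. So $f^\circ$ is injective on $W_0$. Modulo $q$, the operator $\zeta$ acts on these two summands by $+1$ and $-1$, so both signs occur in $W_1$.

For $1\le j\le d-2$ the map $f^\circ$ is bijective by dimension. Hence $\dim W_j^\pm=2$ for $0<j<d$. Also $f^\circ\colon W_j^\pm\to W_{j+1}^\pm$ is an isomorphism whenever both spaces are nonzero.

\emph{Step 2: the primed operators.} By \eqref{eq:norm} and Corollary \ref{cor:jdt}, the reductions of $\tilde f'$ and $\tilde e'$ preserve each $\ol{S_Y}$. By (T3), they map $\lb_t$ into $\lb_{F't}$ and $\lb_{E't}$.

We must show that they are nonzero between $\lb_{t_j^+}$ and $\lb_{t_{j+1}^-}$. It suffices to check this in $R$, since $z_\nu R$ is an orthogonal sum of copies of $S$ and $\Pi S$. Let $\gamma=(a+1,b)$ be the weight of $t_j^+$, and let $w$ be its standardized reading word. Then $D(w)=\{a+1\}$, so $\eps_w\in\ol{x_\gamma R}$. The table gives
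\begin{equation}\label{eq:primed}
\ol{x_{\gamma'}}\,c\,\eps_w=(c_{a+1}-c_{a+2})\eps_w,\qquad\ol{x_\gamma}\,c\,(c_{a+1}-c_{a+2})\eps_w=(1-c_1c_{a+2})\eps_w.
\end{equation}
Both are nonzero, which proves (i) for $\tilde f'$ and $\tilde e'$.

\emph{Step 3: the two rows.} The reduction of $\zeta$ acts by a sign on each $\lb_t$, and this sign is $+$ for $t_0^+$. By \eqref{eq:comm}, the reduction of $\tilde f'$ anticommutes with $\zeta$. So if $t_j^+$ has sign $+$, then $t_{j+1}^-$ has sign $-$ by Step 2. If also $j+1<d$, then $t_{j+1}^+$ has sign $+$ by Step 1. By induction, $\lb_{t_j^\pm}=\ol{W_j^\pm}$ for all $j$, where both sides are $0$ for out-of-range symbols.

\emph{Step 4: the unprimed operators.} By Lemma \ref{lem:adjoint}, $e^\circ f^\circ=\sigma(f^\circ)^*f^\circ$. By Schur's lemma this acts on each nonzero $W_j^\pm$ by a scalar, namely $\sigma\langle f^\circ v,f^\circ v\rangle/\langle v,v\rangle$ for any nonzero $v\in W_j^\pm$. The scalar is zero or has even valuation, so $\tilde f$ and $\tilde e$ are well defined.

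When $W_j^\pm$ and $W_{j+1}^\pm$ are both nonzero, Step 1 shows that $\tilde f$ is a unit multiple of an isometry between them, and that $\tilde e$ is a unit multiple of its inverse. In all other cases these maps are zero. By Step 3 and (T4), this proves (i).
\end{proof}

\section{Existence of doubled crystal bases}\label{sec:exist}

\subsection{Straight and skew shapes}

We return to arbitrary $n$.

\begin{theorem}\label{thm:transport}
Let $S$ be a unitary $\HC_N$-module, and let $X$ be one of $\tilde e_i,\tilde f_i,\tilde e_i',\tilde f_i'$. Then $X$ is bounded on $M(S)$, and $\Cl_i\cdot X\lb_T=\lb_{XT}$ for every semistandard tableau $T$ of straight shape.
\end{theorem}

\begin{proof}
Let $\gamma=\wt(T)$ and $I=I_i\cup I_{i+1}=[p,p']$. Write $x_\gamma=x'x''$, where $x'=x_{I_i}x_{I_{i+1}}$ and $x''$ commutes with $\HC_I$. By Proposition \ref{prop:formulas}, the $i$-th copy of $U_q(\mathfrak q_2)$ acts through $\HC_I$ by the rank two formulas. Its isotypic projections are therefore the $z^I_\nu$, and $D_i$ is a polynomial in $e_i^\circ f_i^\circ$ on each weight space. So $X$ acts on $x_\gamma S$ as multiplication by an element $h\in\HC_Ix'$ that is independent of $S$.

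Decompose $S$ orthogonally into simple $\HC_I$-modules and apply Proposition \ref{prop:rank2}. It shows that $h$ is bounded on $S$. It also gives $\Cl_i\cdot\ol h\,\mathfrak m_t=\mathfrak m_{Xt}$, where $\mathfrak m_t$ denotes the space $\lb_t$ formed from the $\HC_I$-module $S$. By Corollary \ref{cor:jdt}, $\ol{x''}\mathfrak m_t$ is the sum of the $\lb_{T_1}$ over the tableaux $T_1$ of weight $\gamma$ whose $(i,i+1)$-subtableau rectifies to $t$. We write $T_1\to t$ for this condition. Thus
\begin{equation}\label{eq:sum}
\Cl_i\cdot X\bigoplus_{T_1\to t}\lb_{T_1}=\bigoplus_{T'\to Xt}\lb_{T'},
\end{equation}
where $T'$ has weight $\gamma\pm\alpha_i$.

Let $T\to t$. If $Xt=\varnothing$, then $XT=\varnothing$ by coplacticity, and we are done. Otherwise, suppose that $X\lb_T$ has a nonzero component in $\lb_{T'}$. Put $Y=\std(T)$ and $Y'=\std(T')$. The element $h$ commutes with $z^J_\nu$ for every interval $J\supseteq I$. So \eqref{eq:sum} and Corollary \ref{cor:jdt} give
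\begin{equation}\label{eq:constraints}
\rect(Y'|_I)=\std(Xt),\qquad\sh(Y'|_J)=\sh(Y|_J)\quad\text{for all }J\supseteq I,
\end{equation}
where in the first equation the entries are shifted to start at $1$.

These conditions determine $Y'$. Indeed, they determine $\sh(Y'|_{[j,p']})$ for every $j\le p'$. The tableau $\rect(Y'|_{[j,p']})$ is recovered from its shape and $\rect(Y'|_{[j+1,p']})$ by making one reverse slide and then placing $j$ in the first box. So $Y'|_{[1,p']}$ is determined. The remaining entries are determined by the shapes $\sh(Y'|_{[1,j]})$ for $j\ge p'$.

The tableau $\std(XT)$ also satisfies \eqref{eq:constraints}. The first condition is coplacticity. For the second, fill the boxes of $Y|_J$ outside $I$ with distinct letters, in the same order, and apply coplacticity to the resulting semistandard tableau. Hence $T'=XT$ and $X\lb_T\subseteq\lb_{XT}$. Since $X$ is injective on tableaux where it is defined, \eqref{eq:sum} now gives the stated equality.
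\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
For $\mu=\varnothing$, take $S=S^\lambda$ and apply Corollary \ref{cor:lines}, Theorem \ref{thm:transport} and (T3). We call this the \textbf{standard} doubled crystal basis of $V(\lambda)$.

In general, let $m=|\mu|$ and fix a standard tableau $Y_0$ of shape $\mu$. Then $S'=z_{Y_0}S^\lambda$ is a unitary module for $\HC_{[m+1,|\lambda|]}$, and we set $V(\lambda/\mu)=M(S')$. Its weight space of weight $\gamma$ is $z_{Y_0}x_{(1^m,\gamma)}S^\lambda$, which lies in the irreducible $U_q(\mathfrak q_{m+n})$-module of highest weight $\lambda$. By Proposition \ref{prop:formulas}, the operators of index $i$ on $M(S')$ are the restrictions of the operators of index $m+i$ on that module.

The reduction of $M(S')$ is the sum of the $\lb_{T^+}$ over the tableaux $T^+\in\ShST(\lambda,m+n)$ whose entries at most $m$ form $Y_0$. Removing $Y_0$ identifies these with $\ShST(\lambda/\mu,n)$, compatibly with the operators. So (ii) follows from Theorem \ref{thm:transport}. By Corollary \ref{cor:lines}, the character is $2^{m-\lfloor\ell(\lambda)/2\rfloor}Q_{\lambda/\mu}$.
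\end{proof}

\subsection{Words}

We have $M(R)=V^{\otimes N}$. For a word $u$ of weight $\gamma$, put $\lb_u=\ol{x_\gamma}\cw_{\std(u)}$.

\begin{proposition}\label{prop:words}
The lattice of $M(R)$ and the spaces $\lb_u$ form a doubled crystal basis of $V^{\otimes N}$. Its graph is the crystal of words of length $N$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:basis}, we need only show that $\Cl_i\cdot X\lb_u=\lb_{Xu}$. Regard words as tableaux of the antidiagonal shape $\lambda/\mu=(2N-1,\dots,3,1)/(2N-3,\dots,1)$. Keep the notation $m,Y_0$ of the last proof. Let $R^+$ be the regular $\HC_{m+N}$-module, let $\delta$ be the reverse of $\lambda$, and put $S=z_\lambda R^+x_\delta$.

Right multiplication by $x_\delta$ reduces to the projection onto the sum of those $\cw_w$ for which $w$ is minimal in $w\mathfrak S_\delta$. So $\ol S$ is the sum of the $\cw_w$ over such $w$ with $\sh(w)=\lambda$. By \eqref{eq:dims} there are $g_\lambda$ of them. They are therefore exactly the reading words $r(Y)$ of the standard tableaux $Y$ of shape $\lambda$, and $\ol{S_Y}=\cw_{r(Y)}$.

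If $Y$ is obtained by adjoining $\std(u)$ to $Y_0$, then $H_{r(Y)}=H_wH_y$. Here $w$ is $\std(u)$ shifted by $m$, and $y$ does not depend on $u$. As in the proof of Theorem \ref{thm:jdt}, the subspace $\HC_{[m+1,m+N]}H_y$ is an orthogonal summand of $R^+$ isometric to $R$. The spaces $\cw_{r(Y)}$ respect this decomposition, and their components in this summand are the $\cw_{\std(u)}$. Apply Theorem \ref{thm:transport} to $S$, with the operators of index $m+i$, and project to this summand.
\end{proof}

\section{Uniqueness of doubled crystal bases}\label{sec:unique}

Let $\mathcal O$ be the $\Aa$-algebra generated by the $\kappa_j,\tilde e_i,\tilde f_i,\tilde e_i',\tilde f_i'$ and the projections to weight spaces. Let $L(\lambda)$ be the standard lattice in $V(\lambda)$.

\begin{lemma}\label{lem:raise}
We have $L(\lambda)=\mathcal O\,L(\lambda)_\lambda$. If $v\ne0$ is a weight vector of $L(\lambda)/qL(\lambda)$ of weight other than $\lambda$, then $X\,\Cl\,v\ne0$ for some $X\in\{\tilde e_i,\tilde e_i'\}_{i<n}$.
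\end{lemma}

\begin{proof}
By (T3), every tableau is obtained from the one of weight $\lambda$ by lowering operators. So the first claim follows from Theorem \ref{thm:transport} and Nakayama's lemma.

For the second, choose $T$ such that the component $v_T\in\lb_T$ of $v$ is nonzero. By (T3) there is an $i$ for which the $(i,i+1)$-subtableau of $T$ rectifies to some $t$ that is not of highest weight. In the notation of the proof of Theorem \ref{thm:transport}, $\lb_T\subseteq\mathfrak m_t$. Proposition \ref{prop:rank2}(ii), applied to each simple $\HC_I$-summand, gives a raising operator $X$ and $\kappa\in\Cl_i$ with $X\kappa v_T\ne0$. No other component of $v$ is mapped into $\lb_{XT}$.
\end{proof}

\begin{theorem}\label{thm:class}
Let $(L,\{\lb_b\}_{b\in B})$ be a doubled crystal basis of a polynomial module $M$. Then $M$ has a decomposition $\bigoplus_kM_k$, with each $M_k$ identified with some $V(\lambda_k)$ or $\Pi V(\lambda_k)$, such that:
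\begin{itemize}
\item[(i)] $L$ is the direct sum of the standard lattices of the $M_k$;
\item[(ii)] the indices $k$ are partitioned among the connected components of $B$. The indices belonging to one component have a common $\lambda_k=\lambda$, and that component is isomorphic to $\ShST(\lambda,n)$. If $b$ corresponds to $T$, then $\lb_b$ is the direct sum of the spaces $\lb_T$ of these $M_k$.
\end{itemize}
\end{theorem}

\begin{proof}
On a given weight space, the nonzero $\kappa_j$ and the parity operator generate a Clifford algebra over $\Aa$, which is a product of matrix algebras over $\Aa$. So a graded $\Cl$-stable lattice is a direct sum of lattices in simple graded modules, and each of these is unique up to a scalar. Furthermore, graded $\Cl$-stable decompositions modulo $q$ lift to $\Aa$.

Let $\lambda$ be the lexicographically largest weight of $M$. Write $M=M'\oplus M''$, where $M'$ is the isotypic component of type $\lambda$. Any decomposition of $L_\lambda$ as above generates a decomposition of $M'$ into simple modules. By Lemma \ref{lem:raise}, $L'=\mathcal OL_\lambda$ is then the sum of their standard lattices, suitably scaled.

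Let $L^\sharp$ be the projection of $L$ to $M'$. It is stable under $\mathcal O$, contains $L'$, and has $L^\sharp_\lambda=L'_\lambda$. Suppose that $v\in L^\sharp\setminus L'$ is a weight vector, and choose $r>0$ with $q^rv\in L'\setminus qL'$. Repeated use of Lemma \ref{lem:raise} gives $o\in\mathcal O$ with $o\,q^rv\in L'_\lambda\setminus qL'_\lambda$. But $o\,q^rv\in q^rL^\sharp_\lambda=q^rL'_\lambda$, a contradiction. So $L^\sharp=L'$, and hence $L=L'\oplus(L\cap M'')$. Statement (i) follows by induction.

In each component of $B$, choose a vertex $b$ killed by all raising operators, and let $\lambda$ be its weight. By Lemma \ref{lem:raise}, $\lb_b$ lies in the top weight space of the $\lambda$-isotypic part of $L/qL$. The chosen spaces $\lb_b$ are independent graded $\Cl$-submodules. So we may choose the $M_k$ so that each of these $\lb_b$ is the sum of the top spaces of some of them.

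Fix such a $b$, and for $T\in\ShST(\lambda,n)$ form the sum of the spaces $\lb_T$ over the corresponding $M_k$. By (B3) and Theorem \ref{thm:transport}, each of these sums is one of the spaces $\lb_{b'}$, and the four operators act on them as they do on tableaux. By (B4) they make up the whole component of $b$. Since the $\lb_{b'}$ span $L/qL$, every index $k$ is used. This proves (ii).
\end{proof}

Direct sums of standard bases are doubled crystal bases, so Theorem \ref{thm:unique} follows.

\section{Canonical bases}\label{sec:canon}

Let $\mathcal Z=\ZZ[q,q^{-1}]$, and let $\HC_{\mathcal Z}$ be the $\mathcal Z$-span of the $c^\alpha H_w$. The $\mathcal Z$-span of the monomial tensors in $V^{\otimes N}$ is $\bigoplus_\gamma v_\gamma\HC_{\mathcal Z}$. It is stable under $k_1$ and the divided powers of $e_i,f_i$. We now view the elements of Lemma \ref{lem:basis} as tensors $b_u=v_\gamma c^\alpha H_w$.

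\begin{lemma}
There is a ring involution $\psi$ of $\HC_{\mathcal Z}$ with $q\mapsto q^{-1}$, $H_i\mapsto H_i^{-1}$ and $c_1\mapsto c_1$. The rule $v_\gamma h\mapsto v_\gamma\psi(h)$ is well defined and commutes with $e_i$, $f_i$ and $k_1$.
\end{lemma}

\begin{proof}
Put $c_1'=c_1$ and $c_{j+1}'=H_j^{-1}c_j'H_j$. We check that the $H_i^{-1}$ and $c_j'$ satisfy the defining relations, with $q$ inverted. Clearly $(c_j')^2=1$. The braid relations show that $H_i$ commutes with $c_j'$ for $j\ne i,i+1$. Conjugating $c_2c_1=-c_1c_2$ by $H_1$ gives $c_1'c_2'=-c_2'c_1'$. Conjugating by further $H_i$ gives the other anticommutation relations. The resulting map is an involution because $c_1$ and the $H_i$ generate.

Over $\mathbb Q(q)$ we have $\psi(x_\gamma)=x_\gamma$, since $x_\gamma$ is the unique nonzero idempotent in the span of the $H_w$, $w\in\mathfrak S_\gamma$, on which the generators act by $q$. By Proposition \ref{prop:formulas}, the elements $e_i,f_i,k_1$ act on $\bigoplus_\gamma x_\gamma\HC$ as left multiplication by $\psi$-invariant elements.
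\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:canonical}]
(i) Identify a pair $(\alpha,w)$ with the signed permutation $\tau$ obtained by negating the entries of $w$ that lie in $\alpha$, and write $H_\tau=c^\alpha H_w$. Let $\ell(\tau)$ be the Coxeter length in type B, where $s_0$ negates the first entry. By \eqref{eq:c1} and the Hecke relations,
\[H_\tau c_1=\pm H_{\tau s_0},\qquad H_\tau H_i\in H_{\tau s_i}+\mathcal ZH_\tau.\]
Let $\mathcal F_r$ be the $\mathcal Z$-span of the $H_\tau$ with $\ell(\tau)\le r$. By induction, $\mathcal F_r$ is also spanned by the products of at most $r$ of the generators $c_1,H_1,\dots,H_{N-1}$. Moreover, the product along any reduced word of $\tau$ equals $\pm H_\tau$ modulo $\mathcal F_{\ell(\tau)-1}$. Since $\psi(H_i)=H_i-\xi$, it follows that
\[\psi(H_\tau)\in H_\tau+\mathcal F_{\ell(\tau)-1}.\]

Condition \eqref{eq:adm} says that $\tau^{-1}(i)<\tau^{-1}(i+1)$ for all $s_i\in\mathfrak S_\gamma$. So the strings of weight $\gamma$ correspond to the minimal representatives $\tau_0$ of the cosets $\mathfrak S_\gamma\tau$. We define the length of a string to be $\ell(\tau_0)$ for the purposes of this proof. If $\tau=y\tau_0$ with $y\in\mathfrak S_\gamma$, then $H_\tau\in\pm H_yH_{\tau_0}+\mathcal F_{\ell(\tau)-1}$, and $v_\gamma H_y=q^{\ell(y)}v_\gamma$. By induction, $v_\gamma\mathcal F_r$ is spanned by the $b_u$ of weight $\gamma$ and length at most $r$.

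Thus the $b_u$ form a $\mathcal Z$-basis of $\bigoplus_\gamma v_\gamma\HC_{\mathcal Z}$, and $\psi$ is unitriangular in this basis. By Lusztig's lemma \cite[Lemma 24.2.1]{Lusztig}, there is a unique $\psi$-invariant element
\[G(u)\in b_u+\sum_{u'}q\ZZ[q]\,b_{u'}\]
for each $u$, and the $G(u)$ form a $\mathcal Z$-basis. The operator $k_1$ and the divided powers commute with $\psi$, so their matrix entries in this basis are symmetric. Since $G(u)\equiv b_u$, the remaining assertions follow from Lemma \ref{lem:basis} and Proposition \ref{prop:words}.

(ii) Let $L$ be the lattice of a doubled crystal basis of $M$. By Theorem \ref{thm:class} it is a sum of standard lattices. Put $\gamma=(2,1,0,\dots)$ and $\gamma'=(1,2,0,\dots)$. We claim that $\hat e_1\colon L_{\gamma'}\to L_\gamma$ is an isomorphism. The ranks agree, so it suffices to prove injectivity modulo $q$, and we may do this in $R$.

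The permutations $w$ with $\sh(w)=(2,1)$ are $132$ and $312$, and both have $D(w)=\{2\}$. By \eqref{eq:primed} and Lemma \ref{lem:basis}, the space $\ol{x_{\gamma'}}\cw_w$ has basis $v,c_1v,c_2v,c_1c_2v$, where $v=(c_2-c_3)\eps_w$. By the table, $\ol{x_\gamma}=p_1$ sends these to
\[(c_1-c_3)\eps_w,\qquad-(1+c_1c_3)\eps_w,\qquad(1-c_1c_3)\eps_w,\qquad(c_1+c_3)\eps_w.\]
These are independent, which proves the claim.

On $M_\gamma$ we have $e_1f_1=1$, and on $M_{\gamma'}$ we have $e_1=[2]_q\hat e_1$. So $f_1L_\gamma=[2]_q^{-1}L_{\gamma'}=qL_{\gamma'}$. In any basis of $L$ consisting of weight vectors, the corresponding block of the matrix of $f_1$ is therefore nonzero and divisible by $q$. A symmetric Laurent polynomial in $q\Aa$ is zero, so these entries cannot all be symmetric Laurent polynomials.
\end{proof}

\end{document}
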